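\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

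\title{Pisot Numbers and Fourier Frames for Homogeneous Self-Similar Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the uniform self-similar measure on $\R^d$ with contraction ratio $1/\theta$ and $N$ digits in $\Z^d$. Suppose that $\theta$ is an irrational Pisot number, and let $\tau$ be the largest modulus of its other conjugates. We prove that $\mu$ has no frame measure if
\[
\frac{\log N}{\log\theta}>d-1+\frac{\log\theta}{\log(\theta/\tau)}.
\]
The threshold is smaller than $d$ and is independent of the digits. When the coding is essentially injective, the obstruction survives restriction to subsets, changes of density, and the use of finitely many windows. Conversely, a suitable conjugate of modulus at least one allows us to construct Fourier frames, including for measures of dimension arbitrarily close to $d$. Together these results give an analogue of the Salem--Zygmund theorem: a real algebraic integer $\beta>1$ has no Pisot power if and only if, for all large $r$, every $N$-Bernoulli convolution with ratio $\beta^{-r}$ and $N\le\beta^r/20$ has a Fourier frame.
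\end{abstract}

\section{Introduction}\label{sec:intro}

Write $e(t)=e^{2\pi it}$ and $e_\xi(x)=e(\xi\cdot x)$. Let $\nu$ be a nonzero finite Borel measure on $\R^d$. A positive Borel measure $\Gamma$ is a \emph{frame measure} for $\nu$ if, for some $0<A\le B<\infty$,
\[
A\norm f_{L^2(\nu)}^2\le\int\abs{\langle f,e_\xi\rangle_{L^2(\nu)}}^2\dd\Gamma(\xi)\le B\norm f_{L^2(\nu)}^2,\qquad f\in L^2(\nu).
\]
When $\Gamma$ is the counting measure of a set $\Lambda$, the family $\{e_\lambda\}_{\lambda\in\Lambda}$ is a \emph{Fourier frame}. A measure with an orthogonal basis of exponentials is called \emph{spectral}. We also use a weaker notion. We say that $\nu$ has a \emph{windowed frame} if there are finitely many functions $g_i\in L^2(\nu)$ and positive measures $\Gamma_i$ such that
\begin{equation}\label{eq:window}
A\norm f_{L^2(\nu)}^2\le\sum_i\int\abs{\langle f,g_ie_\xi\rangle_{L^2(\nu)}}^2\dd\Gamma_i(\xi)\le B\norm f_{L^2(\nu)}^2,\qquad f\in L^2(\nu).
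\end{equation}

Jorgensen and Pedersen~\cite{JP} showed that the Cantor measure with ratio $1/4$ is spectral and that the one with ratio $1/3$ is not. Strichartz~\cite{Str00} asked whether the latter has a Fourier frame. Dutkay, Han and Weber~\cite{DHW} developed the theory of frame measures, Dutkay and Lai~\cite{DL} found a uniformity condition that they impose, and Lai and Wang~\cite{LW} constructed non-spectral fractal measures with Fourier frames. Strichartz's question was answered negatively by de Dios Pont, Liehr and Taylor~\cite{PLT}. Their obstruction was extended to other separated consecutive-digit measures in~\cite{FSW,FW,WT}, for certain contraction ratios having a rational power. A second obstruction comes from overlaps. Wang and Tang~\cite{WT,WT2} and Wang~\cite{Wang} showed that positive conditional entropy of the digits excludes a frame measure. This gives no information about separated systems, and Wang~\cite[Section~6]{Wang} asks what happens at the remaining separated parameters.

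We show that the answer depends on the Galois conjugates of the contraction ratio. Fix $\theta>1$ and a set $\D\subset\Z^d$ with $N\ge2$ elements, and put
\[
H:=\max_{b,b'\in\D}\abs{b-b'}_\infty,\qquad
m(z):=\frac1N\sum_{b\in\D}e(z\cdot b),\quad z\in\T^d=\R^d/\Z^d.
\]
The function $m$ is the \emph{mask} of $\D$. Let $\Pp$ be the uniform product measure on $\Omega=\D^\N$, and define
\begin{equation}\label{eq:mu}
\pi(\omega):=\sum_{j\ge1}\theta^{-j}\omega_j,\qquad \mu:=\pi_\#\Pp.
\end{equation}
Thus $\mu$ is the uniform self-similar measure of the maps $x\mapsto(x+b)/\theta$, $b\in\D$. For $\D=\{0,\ldots,N-1\}$ it is the $N$-Bernoulli convolution $\mu_{1/\theta,N}$. The coding is \emph{essentially injective} if $\pi$ is injective on a Borel set of full measure.

A \emph{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates lie in the open unit disc; we include the integers $2,3,\ldots$. For an irrational Pisot number, let $\tau$ be the largest modulus of these conjugates, and set
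\[
s(\theta):=\frac{\log\theta}{\log(\theta/\tau)}\in(0,1).
\]
Our main result is a dimension gap that holds for all integer digit sets.

\begin{theorem}\label{thm:pisot}
Let $\theta$ be an irrational Pisot number, and suppose that
\begin{equation}\label{eq:threshold}
\frac{\log N}{\log\theta}>d-1+s(\theta).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measure $\mu$ has no frame measure.
\item If the coding is essentially injective, then no nonzero finite measure $\nu\ll\mu$ has a windowed frame.
\end{enumerate}
If $m$ has finitely many zeros in $\T^d$, the right side of \eqref{eq:threshold} may be replaced by $d\,s(\theta)$.
\end{theorem}

\begin{remark}
For a general ratio, Wang's theorem~\cite{Wang} excludes frames when $\log N/\log\theta>d$. The threshold \eqref{eq:threshold} is below $d$, so it also applies to strongly separated systems. No power of an irrational Pisot number is rational, so these ratios are not covered by the arithmetic obstructions of~\cite{PLT,FSW,FW,WT}.
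\end{remark}

The next theorem shows that one suitably placed conjugate removes the gap. The remaining condition is independent of $\theta$.

\begin{theorem}\label{thm:exist}
Let $\theta\ge20H$. Suppose that $\theta$ is algebraic and has a conjugate with modulus in
\[
\{1\}\cup[2,\theta/2]\cup[2\theta,\infty),
\]
or that $\theta$ is transcendental. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measure $\mu$ has a Fourier frame.
\item Some nonzero finite measure $\nu\ll\mu$ has a windowed frame.
\item The functions $b\mapsto e(z\cdot b)$ with $m(z)=0$ span the space of mean-zero functions on $\D$.
\end{enumerate}
\end{theorem}

Condition (iii) holds for consecutive digits, by taking $z=1/N,\ldots,(N-1)/N$, and likewise for their Cartesian products.

Salem and Zygmund~\cite{SZ} proved that the two-digit Cantor set with ratio $1/\theta<1/2$ is a set of uniqueness exactly when $\theta$ is Pisot. Our two theorems give a corresponding characterization by frames.

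\begin{corollary}\label{cor:SZ}
For a real algebraic integer $\beta>1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No power $\beta^r$, $r\ge1$, is a Pisot number.
\item For all sufficiently large $r$ and all $2\le N\le\beta^r/20$, the measure $\mu_{\beta^{-r},N}$ has a Fourier frame.
\end{enumerate}
\end{corollary}

The gap is already visible with two digits.

\begin{corollary}\label{cor:two}
Let $\theta_n>2$ be the largest real root of $x^{n+1}-2x^n-1$. It is a Pisot number of degree $n+1$. For $n=2$, and for all sufficiently large $n$, the Cantor measure $\mu_{1/\theta_n,2}$ has no frame measure.
\end{corollary}

The proof of Theorem~\ref{thm:pisot} has two steps. First, a frame produces finite-dimensional frames, with the same bounds, whose frequencies are zeros of a finite product of masks. Second, at a zero of the $j$th factor, the corresponding exponential satisfies many linear relations among words whose values differ by an element of $\theta^{-j}\Z^d$. For Pisot $\theta$ there are few words modulo this group, and the available exponentials span too small a space.

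Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:zero} carries out the first step, for arbitrary $\theta$, and Section~\ref{sec:pisot} the second. Section~\ref{sec:construction} proves Theorem~\ref{thm:exist} and Corollary~\ref{cor:SZ}. Section~\ref{sec:conclusion} describes the cases that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The symbolic model}

We use the following part of Wang's theorem.

\begin{theorem}[{\cite[Theorem~1.1]{Wang}}]\label{thm:wang}
If the measure $\mu$ in \eqref{eq:mu} has a frame measure, then its coding is essentially injective.
\end{theorem}

Assume from now on that the coding is essentially injective. Then $f\mapsto f\circ\pi$ identifies $L^2(\mu)$ with $L^2(\Omega,\Pp)$, and we write $\wh f(\xi)=\langle f,e_\xi\rangle$. There are no \emph{exact overlaps}: distinct words of length $n$ have distinct sums $\sum_{j\le n}\theta^{-j}\omega_j$. Otherwise, appending the same typical tail to both words would contradict injectivity.

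We call the indices $j\in\N$ \emph{sites}. Every finite product $\D^I$ carries its uniform probability measure. Let $V_n$ be the space of functions of the first $n$ digits, with $V_0$ the constants, and let $P_n$ be the orthogonal projection onto $V_n$. Let $Q_j$ be the identity minus the operator that averages over the $j$th digit. The $Q_j$ are commuting orthogonal projections.

\subsection{Finite windows and their zero sets}

For $L\ge1$, let $X_L$ be the closure of
\[
\{(\theta^{-1}\xi,\ldots,\theta^{-L}\xi):\xi\in\R^d\}
\]
in $(\T^d)^L$. Each $x\in X_L$ defines a unit product vector
\[
v_x(\omega):=e(x_1\cdot\omega_1+\cdots+x_L\cdot\omega_L)
\]
in $L^2(\D^L)$, with $\langle v_x,\1\rangle=\prod_jm(x_j)$. Put
\[
Z_L:=\{x\in X_L:m(x_j)=0\text{ for some }j\le L\}.
\]

\subsection{Frame operators and sampling}

For a finite positive measure $\Gamma$ on $\R^d$, define the positive compact operator $T_\Gamma$ on $L^2(\mu)$ by
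\[
\langle T_\Gamma f,f\rangle=\int\abs{\wh f}^2\dd\Gamma.
\]
Its integral kernel at $(x,x')$ is $\int e(\xi\cdot(x-x'))\dd\Gamma(\xi)$.

Freeman and Speegle~\cite{FS} proved that every norm-bounded continuous frame for a separable Hilbert space can be sampled, possibly with repetitions, to give a discrete frame. The vectors $e_\xi$ have norm one, so the upper frame bound limits the number of repetitions, and these may be deleted. Hence a frame measure for $\mu$ yields a Fourier frame.

\section{Frames on the Zero Set}\label{sec:zero}

The next proposition develops the distant-digit test of~\cite{PLT}. We move a block of sites to infinity and take a weak limit of the frame measure as seen from that block.

\begin{proposition}\label{prop:zero}
Suppose that a nonzero finite measure $\nu\ll\mu$ satisfies \eqref{eq:window}. Then for every $L$ there is a finite positive measure $\sigma$ on $Z_L$ such that
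\begin{align}
\int\abs{\langle u,v_x\rangle}^2\dd\sigma(x)&\le B\norm u^2&&\text{for all }u\in L^2(\D^L),\label{eq:upper}\\
\int\abs{\langle u,v_x\rangle}^2\dd\sigma(x)&\ge A\norm u^2&&\text{for all }u\perp\1.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
Write $\dd\nu=w\dd\mu$ and $\varphi_i=\overline{g_i}\sqrt w$. There are $\delta>0$ and a set $E\subset\{w>0\}$ of positive measure on which each $\varphi_i$ either vanishes identically or satisfies $\delta\le\abs{\varphi_i}\le1/\delta$. Discard the indices of the first kind, and replace the other $\varphi_i$ by $\varphi_i\1_E$. Taking $f=h/\sqrt w$ in \eqref{eq:window} gives
\begin{equation}\label{eq:onE}
A\norm h^2\le\sum_i\int\abs{\wh{h\varphi_i}}^2\dd\Gamma_i\le B\norm h^2
\end{equation}
for all $h\in L^2(\mu)$ supported in $E$. In particular,
\begin{equation}\label{eq:besselE}
\int\abs{\wh F}^2\dd\Gamma_i\le B\delta^{-2}\norm F^2\qquad\text{whenever $F$ is supported in $E$.}
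\end{equation}

Let $\mathcal G_t$ be the $\sigma$-algebra generated by the digits outside the sites $t+1,\ldots,t+L$. Let $E_t\in\mathcal G_t$ be the set of sequences all of whose modifications at those sites belong to $E$. Then $E_t\subset E$. If $E'$ depends on finitely many digits, then for large $t$,
\[
\Pp(E\setminus E_t)\le\Pp(E\setminus E')+N^L\Pp(E'\setminus E).
\]
Hence $\Pp(E\setminus E_t)\to0$. The functions
\[
\varphi_{i,t}:=\1_{E_t}\E(\varphi_i\mid\mathcal G_t)
\]
are therefore supported in $E$ and converge to $\varphi_i$ in $L^2$.

For $u\in L^2(\D^L)$, put $u_t(\omega)=u(\omega_{t+1},\ldots,\omega_{t+L})$. Also put $x^t(\xi)=(\theta^{-t-j}\xi)_{j\le L}\in X_L$. By independence,
\[
\wh{\varphi_{i,t}u_t}(\xi)=\Phi_{i,t}(\xi)\,\langle u,v_{x^t(\xi)}\rangle,
\]
where $\Phi_{i,t}$ does not depend on $u$. Define
\[
\sigma_t:=\frac1{\Pp(E)}\sum_i(x^t)_\#\bigl(\abs{\Phi_{i,t}}^2\Gamma_i\bigr).
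\]
Apply \eqref{eq:onE} to $h=\1_Eu_t$. We have $\norm h^2\to\Pp(E)\norm u^2$, and \eqref{eq:besselE} allows us to replace $\varphi_i$ by $\varphi_{i,t}$ with error $o(1)$. Thus
\[
A\norm u^2-o(1)\le\int\abs{\langle u,v_x\rangle}^2\dd\sigma_t(x)\le B\norm u^2+o(1).
\]
If $u$ is the indicator of one word, the integrand is a positive constant. So the masses of the $\sigma_t$ are bounded. Any weak limit point $\sigma'$ satisfies both frame inequalities for all $u$.

It remains to locate its support. For $\phi\in C(X_L)$,
\[
\int\phi(x)\abs{\langle\1,v_x\rangle}^2\dd\sigma_t(x)
=\frac1{\Pp(E)}\sum_i\int\phi(x^t(\xi))\abs{\wh{\varphi_{i,t}}(\xi)}^2\dd\Gamma_i(\xi).
\]
By \eqref{eq:besselE}, $\abs{\wh{\varphi_{i,t}}}^2\to\abs{\wh{\varphi_i}}^2$ in $L^1(\Gamma_i)$. Moreover, $x^t(\xi)\to0$ for each $\xi$. The right side therefore tends to a fixed multiple of $\phi(0)$. Hence $\sigma'$ is supported on $Z_L\cup\{0\}$. Removing the atom at $0$ preserves \eqref{eq:upper}, and it preserves \eqref{eq:lower} because $v_0=\1$.
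\end{proof}

Two sites suffice for the following consequence. For $N=2$ and $\theta=3$, it extends the theorem of~\cite{PLT} to every measure absolutely continuous with respect to the middle-third Cantor measure.

\begin{corollary}\label{cor:integer}
Let $\theta>N$ be an integer coprime to $N$. Then no nonzero finite measure $\nu\ll\mu_{1/\theta,N}$ has a windowed frame.
\end{corollary}

\begin{proof}
The coding is injective. On $X_2$ we have $x_1=\theta x_2$, so $m(x_2)=0$ implies $m(x_1)=0$. A nonzero mean-zero function of the second digit is thus orthogonal to $v_x$ for all $x\in Z_2$. This contradicts \eqref{eq:lower}.
\end{proof}

\section{The Dimension Gap at Pisot Ratios}\label{sec:pisot}

In this section $\theta$ is an irrational Pisot number. The letters $c,C$ denote positive constants depending only on $\theta$ and $\D$. For a large integer $q$, set
\begin{equation}\label{eq:lengths}
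p:=\Bigl\lfloor q\,\frac{\log(1/\tau)}{\log\theta}\Bigr\rfloor,\qquad \ell:=p+q+1.
\end{equation}
Then $\theta^p\tau^q\le1$, and $q/\ell\to s(\theta)$ as $q\to\infty$.

\subsection{Words modulo integer translations}

Consider the $\ell$ sites $I=\{j-p,\ldots,j+q\}$ around a site $j$. For $\omega\in\D^I$, put
\[
t(\omega):=\sum_{i\in I}\theta^{j-i}\omega_i.
\]
Call two words \emph{equivalent} if their values of $t$ differ by an element of $\Z^d$. The first part of the next lemma combines Garsia's separation argument~\cite{Garsia} with a count of integer translates.

\begin{lemma}\label{lem:classes}
There are at most $C\theta^{dq}$ equivalence classes. Within one class, at most $C$ words can agree at all sites $i\le j$, and at most $C$ words can agree at all sites $i\ge j$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to count in one coordinate. Choose one value $t$ from each class modulo $\Z$, and consider the numbers
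\[
\alpha=\theta^q(t+k),\qquad k\in\Z,\quad0\le k\le\theta^p.
\]
They are distinct elements of $\Z[\theta]$, and $\abs\alpha\le C\theta^{p+q}$. Their images under the other embeddings of $\mathbb Q(\theta)$ are bounded by $C$, because $\sum_{a\ge0}\tau^a<\infty$ and $\tau^q\theta^p\le1$. A nonzero algebraic integer has norm of modulus at least one, so any two of these numbers differ by at least $c$. There are therefore at most $C\theta^{p+q}$ of them. Each class contributes at least $\theta^p$, which leaves at most $C\theta^q$ classes.

Now let $\omega,\omega'$ be equivalent, and put $k=t(\omega)-t(\omega')\in\Z^d$. If they agree at all $i\le j$, then $\abs k_\infty\le H/(\theta-1)$. If they agree at all $i\ge j$, only positive powers of $\theta$ occur in $k$. Replacing $\theta$ by another conjugate gives $\abs k_\infty\le H/(1-\tau)$. In both cases there are boundedly many choices of $k$. Since there are no exact overlaps, $\omega$ and $k$ determine $\omega'$.
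\end{proof}

Suppose that $I\subset\{1,\ldots,L\}$, and let $v_x^I\in L^2(\D^I)$ be the product of the factors of $v_x$ at the sites in $I$.

\begin{lemma}\label{lem:rank}
There is an orthogonal projection $\Pi$ on $L^2(\D^I)$, block diagonal with respect to the equivalence classes, such that $\Pi v_x^I=v_x^I$ whenever $x\in X_L$ and $m(x_j)=0$, and
\[
\rank\Pi\le R:=C\theta^{dq+(d-1)p}.
\]
If $m$ has finitely many zeros, one may take $R=C\theta^{dq}$.
\end{lemma}

\begin{proof}
Fix a class and a word $\omega^\circ$ in it. For $\omega$ in this class, the integer vector $k(\omega)=t(\omega)-t(\omega^\circ)$ lies in a cube $\mathcal Q\subset\Z^d$ with $M$ points on each side, where $H<M\le C\theta^p$. Furthermore,
\[
v_x^I(\omega)=v_x^I(\omega^\circ)\,e(x_j\cdot k(\omega)).
\]
This is immediate for $x_i=\theta^{-i}\xi$, and it extends to $X_L$ by continuity.

If $m(z)=0$, the function $k\mapsto e(z\cdot k)$ sums to zero on every translate of $\D$. At least $(M-H)^d$ such translates lie in $\mathcal Q$. Their indicators are linearly independent, as one sees by considering their lexicographically largest points. So these exponentials span a space of functions on $\mathcal Q$ of dimension at most
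\[
M^d-(M-H)^d\le C\theta^{(d-1)p}.
\]
If $m$ has finitely many zeros, the dimension is at most their number.

On each class, project onto the span of the functions $\omega\mapsto e(z\cdot k(\omega))$ with $m(z)=0$. Let $\Pi$ be the direct sum of these projections, and apply Lemma~\ref{lem:classes}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pisot}}

By Theorem~\ref{thm:wang}, part (i) follows from part (ii). Suppose that some nonzero finite $\nu\ll\mu$ has a windowed frame. Take $\sigma$ from Proposition~\ref{prop:zero} with $L=3\ell$. By \eqref{eq:upper} and diagonalization,
\begin{equation}\label{eq:trace}
\int\langle Uv_x,v_x\rangle\dd\sigma(x)\le B\tr U
\end{equation}
for every positive operator $U$ on $L^2(\D^L)$.

Let $J=\{\ell+1,\ldots,2\ell\}$ be the middle block, and put
\[
W(x):=\prod_{i\le L,\ i\notin J}\abs{m(x_i)}^2.
\]
This is the squared norm of the projection of $v_x$ onto the functions of the digits in $J$. Sum \eqref{eq:lower} over an orthonormal basis of the mean-zero functions of those digits. Since $W(x)=0$ when $m(x_i)=0$ for some $i\notin J$, we obtain
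\begin{equation}\label{eq:sumj}
A(N^\ell-1)\le\int W\dd\sigma\le\sum_{j\in J}\int_{\{m(x_j)=0\}}W\dd\sigma.
\end{equation}

Fix $j\in J$, and take $I$ and $\Pi$ as above. Write $I'=I\cap J$ and $I''=I\setminus J$. Both $I$ and $J$ are intervals of length $\ell$ containing $j$, so $I''$ lies entirely on one side of $j$. Let $F$ be the projection on $L^2(\D^I)$ that averages over the digits in $I''$. In the orthonormal basis of normalized point masses, its matrix is
\[
F(\omega,\omega')=N^{-\abs{I''}}\,\1_{\{\omega=\omega'\text{ on }I'\}}.
\]
By Lemma~\ref{lem:classes}, its compression to one equivalence class is $N^{-\abs{I''}}$ times a direct sum of all-ones matrices of size at most $C$. As $\Pi$ is block diagonal, it follows that
\begin{equation}\label{eq:PFP}
\tr(\Pi F\Pi)\le CN^{-\abs{I''}}R.
\end{equation}

On the sites outside $I$, let $F'$ be the projection that averages over all digits not in $J$. Its trace is $N^{\abs{J\setminus I}}=N^{\abs{I''}}$. When $m(x_j)=0$, Lemma~\ref{lem:rank} gives
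\[
W(x)=\langle(F\otimes F')v_x,v_x\rangle=\langle(\Pi F\Pi\otimes F')v_x,v_x\rangle.
\]
By \eqref{eq:trace} and \eqref{eq:PFP}, each term on the right of \eqref{eq:sumj} is at most $CBR$. Therefore
\[
A(N^\ell-1)\le CB\,\ell\,\theta^{dq+(d-1)p}.
\]
Take logarithms, divide by $\ell$, and let $q\to\infty$. This yields
\[
\frac{\log N}{\log\theta}\le d\,s(\theta)+(d-1)(1-s(\theta))=d-1+s(\theta),
\]
contrary to \eqref{eq:threshold}. If $m$ has finitely many zeros, the smaller value of $R$ gives the bound $d\,s(\theta)$. \qed

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
For $0\le t\le1$, the polynomial $z^n(z-2)-t$ has no zero on the unit circle. Indeed, $\abs{z^n(z-2)}>1$ there except at $z=1$, where $z^n(z-2)=-1$. By continuity in $t$, the polynomial $z^n(z-2)-1$ has $n$ roots in the open disc. Its remaining root is $\theta_n$. The constant term is $-1$, so the polynomial is irreducible and $\theta_n$ is Pisot of degree $n+1$.

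For $n=2$ the other two roots are complex conjugates, so $\tau=\theta_2^{-1/2}$ and $s(\theta_2)=2/3$. Since $\theta_2=2.205\ldots<2^{3/2}$, Theorem~\ref{thm:pisot} applies.

In general, \eqref{eq:threshold} is equivalent to
\begin{equation}\label{eq:example}
\log(1/\tau)>\frac{\log\theta_n}{\log2}\,\log(\theta_n/2).
\end{equation}
The right side is $O(2^{-n})$, because $\theta_n-2=\theta_n^{-n}$. Let $z=\tau e^{i\phi}$, $\abs\phi\le\pi$, be a root of modulus $\tau$. From $z^n(2-z)=-1$ and $\operatorname{Re}(2-z)>0$, we get $\tau\ge1/3$ and $n\abs\phi>\pi/2$. Hence
\[
\tau^{-2n}=\abs{2-z}^2=(2-\tau)^2+4\tau(1-\cos\phi)\ge1+c_0n^{-2}
\]
with an absolute $c_0>0$. The left side of \eqref{eq:example} is thus bounded below by a constant multiple of $n^{-3}$, and \eqref{eq:example} holds for large $n$.
\end{proof}

\begin{remark}
The mask of the Sierpi\'nski digits $\{(0,0),(1,0),(0,1)\}$ has two zeros in $\T^2$. For $\theta=1+\sqrt2$ and $\theta=(3+\sqrt5)/2$, we have $s(\theta)=1/2$ and $2<\theta<3$. The last assertion of Theorem~\ref{thm:pisot} shows that these two strongly separated gasket measures have no frame measure.
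\end{remark}

\section{Construction of Frames at Non-Pisot Ratios}\label{sec:construction}

Assume the hypotheses of Theorem~\ref{thm:exist}, and let $K=\pi(\Omega)$. If two sequences first differ at site $i$, their images are at sup-norm distance at least
\begin{equation}\label{eq:separation}
\theta^{-i}\Bigl(1-\frac H{\theta-1}\Bigr)>\frac{\theta^{-i}}2.
\end{equation}
In particular, the coding is injective.

\subsection{Absence of relations modulo the integers}

\begin{lemma}\label{lem:relations}
Let $(c_a)_{a\in\Z\setminus\{0\}}$ be a finitely supported sequence of integers with $\abs{c_a}\le2H$. If $\sum_ac_a\theta^a\in\Z$, then every $c_a$ is zero.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is algebraic. Suppose that the sum is $k$ and that $n$ is the largest index with $c_n\ne0$. We have $2H\le\theta/10$ and $2H/(\theta-1)<1/9$. Thus, for complex $y$ with $\abs y\ge\theta$,
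\begin{equation}\label{eq:dominance}
\tfrac89\abs{c_n}\abs y^n\le\Bigl|\sum_ac_ay^a\Bigr|\le\tfrac{10}9\abs{c_n}\abs y^n.
\end{equation}
If $n<0$, then $0<\abs k<1$, which is impossible. So $n\ge1$. The sum also equals $k$ when $\theta$ is replaced by any conjugate $\theta'$.

If $\abs{\theta'}\ge2\theta$, the two instances of \eqref{eq:dominance} contradict each other. If $2\le\abs{\theta'}\le\theta/2$, then
\[
\abs k\le\abs{c_n}\abs{\theta'}^n+4H\abs{\theta'}^{n-1}\le\tfrac7{10}\abs{c_n}\theta^n,
\]
again contradicting \eqref{eq:dominance}.

Finally, let $\abs{\theta'}=1$. Then $1/\theta'=\overline{\theta'}$ is a conjugate, so the minimal polynomial is reciprocal and $1/\theta$ is a conjugate as well. Let $-n'$ be the smallest index with a nonzero coefficient. Applying \eqref{eq:dominance} to the reversed sequence and to the original one gives
\[
\tfrac89\theta^{n'}\le\abs k\le\tfrac19\theta^{n+1},
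\]
so $n'\le n$. Evaluation at $\theta'$ now gives $\abs k\le4Hn\le n\theta/5<\frac89\theta^n$, a contradiction.
\end{proof}

\subsection{Detecting one digit}

Let $\mathcal C$ be the set of weak operator limits of norm-bounded sequences of operators $T_\Gamma$. It is closed under sums and positive multiples. For $z\in\R^d$, let $P_{j,z}$ act at site $j$ as the projection onto the function $b\mapsto e(z\cdot b)$, and as the identity at the other sites.

The next lemma combines a Riesz product with the normalization in Strichartz's Plancherel formula for fractal measures~\cite{Str90}.

\begin{lemma}\label{lem:detect}
There is $\gamma\in(0,1)$, depending only on $N$, such that
\[
P_{j,z}\prod_{n<i<j}(\mathrm{Id}-\gamma Q_i)\in\mathcal C\qquad\text{for all }0\le n<j\text{ and }z\in\R^d.
\]
\end{lemma}

\begin{proof}
Choose a Schwartz function $\psi\ge0$ such that $\chi(u)=\int\psi(y)e(y\cdot u)\dd y$ is nonnegative, is supported in $[-\frac12,\frac12]^d$, and has $\chi(0)>0$. For $v\in\R^d$, let $R_{r,v}$ be the operator on $L^2(\mu)$ with kernel
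\[
N^r\chi(\theta^r(v+y-y')).
\]
By \eqref{eq:separation}, a cube of side $\theta^{-r}$ has $\mu$-measure at most $2^dN^{-r}$. Schur's test shows that the $R_{r,v}$ are uniformly bounded. We need two facts about their limits as $r\to\infty$.

First, the kernel of $R_{r,0}$ vanishes between distinct level-$r$ cylinders. So $R_{r,0}$ is the identity on the first $r$ digits, tensored with the operator with kernel $\chi(y-y')$ on the tail. Hence
\begin{equation}\label{eq:limit0}
R_{r,0}\to\kappa\,\mathrm{Id}\ \text{ weakly},\qquad\kappa:=\iint\chi(y-y')\dd\mu(y)\dd\mu(y')>0.
\end{equation}

Second,
\begin{equation}\label{eq:limitv}
R_{r,v}\to0\ \text{ weakly, unless $v$ is a finite sum }\sum_{i\ge1}\theta^{-i}\epsilon_i\text{ with }\epsilon_i\in\D-\D.
\end{equation}
Indeed, functions in the range of $R_{r,v}$ are supported within distance $\theta^{-r}$ of $K-v$. It therefore suffices to show that $\mu(K\cap(K-v))=0$. If the intersection is nonempty, $v$ has an expansion $\sum_i\theta^{-i}\epsilon_i$ with $\epsilon_i\in\D-\D$. This expansion is unique because $\theta>2H+1$. Every point of the intersection then has $\omega_i+\epsilon_i\in\D$ for all $i$. Each nonzero $\epsilon_i$ excludes at least one value of $\omega_i$, so infinitely many of them force measure zero.

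Now put $\delta=N^{-2}$ and
\[
g(y):=1+\delta\sum_{\eta\in(\D-\D)\setminus\{0\}}e(\eta\cdot y)=:\sum_{\eta\in\D-\D}g_\eta e(\eta\cdot y).
\]
This function is nonnegative. Define finite positive measures
\[
\Gamma_r:=N^r\theta^{-rd}\sum_{y\in z+\Z^d}\psi(\theta^{-r}y)\prod_{n<i<j}g(\theta^{j-i}y)\;\delta_{\theta^jy}.
\]
View $T_{\Gamma_r}$ as an operator on $L^2(\D^j)\otimes L^2(\mu)$. By Poisson summation, its operator-valued kernel at $(\omega,\omega')\in\D^j\times\D^j$ is
\begin{equation}\label{eq:kernel}
\sum_{(\eta_i)}\sum_{k\in\Z^d}\Bigl(\prod_{n<i<j}g_{\eta_i}\Bigr)e(z\cdot k)R_{r,v},
\qquad v=\sum_{i\le j}\theta^{j-i}(\omega_i-\omega_i'+\eta_i)-k.
\end{equation}
Here $\eta_i\in\D-\D$ for $n<i<j$, and $\eta_i=0$ otherwise. Only a finite set of terms, independent of $r$, can be nonzero. Hence $\sup_r\norm{T_{\Gamma_r}}<\infty$.

Apply \eqref{eq:limitv}, and then Lemma~\ref{lem:relations} in each coordinate. A term of \eqref{eq:kernel} can have a nonzero limit only if $\eta_i=\omega_i'-\omega_i$ for all $i<j$ and $k=\omega_j-\omega_j'$. In that case $v=0$. By \eqref{eq:limit0}, the limiting kernel is
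\[
\kappa\prod_{i\le n}\1_{\{\omega_i=\omega_i'\}}\prod_{n<i<j}g_{\omega_i'-\omega_i}\;e(z\cdot(\omega_j-\omega_j'))\,\mathrm{Id}.
\]
At one site, the kernel $g_{b'-b}=(1-\delta)\1_{\{b=b'\}}+\delta$ has eigenvalue $\delta+(1-\delta)/N$ on the constants and $(1-\delta)/N$ on their orthogonal complement. It is a positive multiple of $\mathrm{Id}-\gamma Q_i$, with $\gamma=\delta/(\delta+(1-\delta)/N)$. This proves the lemma.
\end{proof}

The norm bound in this proof depends on $j$. Averaging over widely separated scales removes the dependence.

\begin{lemma}\label{lem:average}
Let $S\in\mathcal C$, $n'\ge1$ and $\varepsilon>0$. There is a finite positive measure $\Gamma$ with
\[
\norm{T_\Gamma}\le3\norm S+1,\qquad\norm{P_{n'}(T_\Gamma-S)P_{n'}}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1/9$. Take a sequence of operators $T_\Gamma$, of norm at most $M$, converging weakly to $S$. By weak convergence and compactness, we can choose alternately its members $T_1,T_2,\ldots$ and integers $n'=q_1<q_2<\cdots$ such that
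\[
\norm{P_{q_i}(T_i-S)P_{q_i}}\le\varepsilon,\qquad
\norm{(\mathrm{Id}-P_{q_{i+1}})T_i(\mathrm{Id}-P_{q_{i+1}})}\le\varepsilon.
\]
Splitting $f$ into three parts and using positivity gives
\[
\langle T_if,f\rangle\le3(\norm S+2\varepsilon)\norm f^2+3M\norm{(P_{q_{i+1}}-P_{q_i})f}^2.
\]
The projections in the last term are mutually orthogonal. The average of $T_1,\ldots,T_k$ therefore has the required properties once $k\ge9M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

Clearly (i) implies (ii). Proposition~\ref{prop:zero} with $L=1$ shows that (ii) implies (iii).

Assume (iii), and choose a finite set $Z$ of zeros of $m$ that already gives a spanning family. Then $cQ_j\le\sum_{z\in Z}P_{j,z}\le CQ_j$ for constants $c,C>0$ independent of $j$. For $0\le n<n'$, Lemma~\ref{lem:detect} gives
\[
S_{n,n'}:=\sum_{j=n+1}^{n'}\sum_{z\in Z}P_{j,z}\prod_{n<i<j}(\mathrm{Id}-\gamma Q_i)\in\mathcal C.
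\]
We have the telescoping identity
\[
\sum_{j=n+1}^{n'}\gamma Q_j\prod_{n<i<j}(\mathrm{Id}-\gamma Q_i)=\mathrm{Id}-\prod_{n<i\le n'}(\mathrm{Id}-\gamma Q_i).
\]
It shows that $\norm{S_{n,n'}}\le C/\gamma$, that $S_{n,n'}$ vanishes on $V_n$, and that $\langle S_{n,n'}f,f\rangle\ge c\norm f^2$ on $V_{n'}\ominus V_n$. Apply Lemma~\ref{lem:average} and multiply by $2/c$. We obtain a constant $C_1$ with the following property. For all $n<n'$ and $\varepsilon>0$, there is an operator $T=T_\Gamma$ with $\norm T\le C_1$ and
\begin{equation}\label{eq:band}
\langle Tf,f\rangle\le\varepsilon\norm f^2\ \text{ on }V_n,\qquad
\langle Tf,f\rangle\ge\norm f^2\ \text{ on }V_{n'}\ominus V_n.
\end{equation}

We add such operators over overlapping ranges of sites. Fix an integer $h\ge4C_1+1$ and numbers $\varepsilon_k>0$ with $\sum_{k\ge1}\varepsilon_k\le1/16$. Put $n_k=0$ for $k\le0$, and $n_1=1$. Having chosen $n_k$, take $T_k=T_{\Gamma_k}$ as in \eqref{eq:band} for $(n,n',\varepsilon)=(n_{k-h},n_k,\varepsilon_k)$. By compactness, choose $n_{k+1}>n_k$ so that $\langle T_kf,f\rangle\le\varepsilon_k\norm f^2$ on $V_{n_{k+1}}^\perp$.

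For $f\in L^2(\mu)$, put
\[
F_k:=(P_{n_k}-P_{n_{k-h}})f,\qquad G_k:=(P_{n_{k+1}}-P_{n_k})f.
\]
Then
\[
\sum_{k\ge1}\norm{F_k}^2=h\norm{f-P_0f}^2,\qquad\sum_{k\ge1}\norm{G_k}^2\le\norm{f-P_0f}^2.
\]
The remainder $f-F_k-G_k$ is the sum of the components of $f$ in $V_{n_{k-h}}$ and in $V_{n_{k+1}}^\perp$. The triangle inequality for the seminorm defined by $T_k$ gives
\begin{align*}
\langle T_kf,f\rangle&\le6\varepsilon_k\norm f^2+3C_1\bigl(\norm{F_k}^2+\norm{G_k}^2\bigr),\\
\norm{F_k}^2&\le4\langle T_kf,f\rangle+8\varepsilon_k\norm f^2+4C_1\norm{G_k}^2.
\end{align*}
Summing the first inequality bounds $\sum_k\langle T_kf,f\rangle$ by a constant times $\norm f^2$. Summing the second, and using $h-4C_1\ge1$, gives
\[
\norm{f-P_0f}^2\le4\sum_k\langle T_kf,f\rangle+\tfrac12\norm f^2.
\]
Since $\norm{P_0f}=\abs{\wh f(0)}$, the measure $\delta_0+\sum_k\Gamma_k$ is a frame measure for $\mu$. The sampling theorem recalled in Section~\ref{sec:prelim} gives (i). \qed

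\subsection{Proof of Corollary~\ref{cor:SZ}}

We use Ferguson's theorem~\cite{Ferguson}: if an irreducible integer polynomial has exactly $k$ roots of a given modulus, at least one of them real, then it is a polynomial in $x^k$.

Assume (i). If every conjugate of $\beta$ had modulus either less than $1$ or equal to $\beta$, Ferguson's theorem would make a power of $\beta$ a Pisot number. So $\beta$ has a conjugate $\beta'$ with $\abs{\beta'}\ge1$ and $\abs{\beta'}\ne\beta$. For large $r$, the conjugate $(\beta')^r$ of $\theta=\beta^r$ has modulus in the set specified in Theorem~\ref{thm:exist}. That theorem gives (ii).

Suppose instead that $\alpha=\beta^{r_0}$ is Pisot, and take $\theta=\alpha^k$ with $k$ large. If $\alpha$ is irrational, then $s(\theta)=s(\alpha)<1$, and Theorem~\ref{thm:pisot} excludes a frame for $N=\lfloor\theta/20\rfloor$. If $\alpha$ is an integer, Corollary~\ref{cor:integer} excludes a frame for $N=\alpha+1$. In both cases (ii) fails. \qed

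\section{Concluding Remarks}\label{sec:conclusion}

Corollary~\ref{cor:SZ} characterizes the algebraic integers whose large powers can obstruct frames in the range $N\le\theta/20$. It does not classify every individual pair $(\theta,N)$, and two questions are left open here.

The first is whether the threshold in Theorem~\ref{thm:pisot} is sharp for some Pisot numbers. For a cubic Pisot unit with nonreal conjugates, it excludes frames on the line when $N>\theta^{2/3}$. Below this value the count in Lemma~\ref{lem:classes} no longer forces large equivalence classes, but we have not shown that the classes are small.

The second concerns ratios that satisfy a short relation modulo the integers, such as $\theta^2+\theta\in\Z$. The conclusion of Lemma~\ref{lem:relations} then fails, and the limit of \eqref{eq:kernel} couples neighboring sites. Proposition~\ref{prop:zero} remains a necessary condition at these ratios. We do not know whether its conclusion, with bounds independent of $L$, is sufficient for a frame whenever the coding is essentially injective.

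\end{document}
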